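\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\newcommand\pv[1]{\ensuremath{\mathsf{#1}}}
\newcommand\Fr[1]{\widehat{#1^*}}
\newcommand\malcev{\mathbin{\text{\textcircled{\scriptsize$m$}}}}
\newcommand\eqW{=_{\pv W}}
\newcommand\eqLG{=_{\pv{LG}}}
\newcommand\J{\ensuremath{\mathcal J}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\code}{code}

\title{Block codes and the tameness of the pseudovariety \pv{DS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
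  Let \pv{DS} be the pseudovariety of finite semigroups whose regular
  $\mathcal D$-classes are subsemigroups. We prove that \pv{DS} is
  $\kappa$-tame: its word problem for $\kappa$-terms is decidable, and
  every finite graph system with rational constraints that is solvable
  modulo \pv{DS} has a solution in $\kappa$-terms. It follows that
  \pv{DS}-pointlike sets are computable and that separation by
  \pv{DS}-recognizable languages is decidable. The same results hold for
  the Mal'cev product of the pseudovariety of local groups with any
  effectively locally finite pseudovariety.
\end{abstract}

\section{Introduction}

\noindent\textbf{Context and motivations.}
A membership algorithm for a pseudovariety \pv W is often not enough for
applications. To separate two rational languages by a \pv W-recognizable
one, or to test membership in a semidirect product $\pv U*\pv W$, one has
to solve equations modulo \pv W, with rational constraints, in a free
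profinite semigroup. The systems that arise are \emph{graph systems}.
They have one unknown for each vertex and each edge of a finite directed
graph, and one equation $xy=z$ for each edge $y$ from $x$ to $z$.

Free profinite semigroups are uncountable, so their elements cannot be
searched one by one. \citet{AS00} introduced tameness to address this.
Let $\kappa$ be the signature formed by multiplication and the
$(\omega-1)$-power. A pseudovariety is \emph{$\kappa$-reducible} if each
constrained graph system that is solvable modulo it has a solution in
$\kappa$-terms. It is \emph{$\kappa$-tame} if, in addition, it is
recursively enumerable and one can decide which identities between
$\kappa$-terms it satisfies. The model example is the pseudovariety \pv G
of finite groups, whose tameness comes from the theorem of \citet{Ash91}.

\medskip\noindent\textbf{The pseudovariety \pv{DS}.}
The finite semigroups whose regular $\mathcal D$-classes are subsemigroups
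form the largest pseudovariety that omits the five-element Brandt
semigroup. It is denoted \pv{DS}. Much of the work on tameness concerns
its subpseudovarieties. Besides \pv G, those known to be $\kappa$-tame
include the $\mathcal R$-trivial semigroups \citep{ACZ07}, the completely
regular semigroups (see \citealp{AT01}, and the survey of
\citealp{Alm25}), and the pseudovariety \pv{LG} of local groups
\citep{CNT17,CNT21}. The word problem for $\kappa$-terms was solved for
\pv{DA} by \citet{Mou11} and for \pv{DAb} by \citet{AKW24}. Reducibility
was studied for the pseudovarieties \pv{DRH} by \citet{Bor15}, and was
established for the pointlike problem of \pv{DO} by \citet{ACZ17}.

Less is known about \pv{DS} itself. It is local \citep{JT95}, and a
theorem of Azevedo factors its pseudowords into words and regular elements
\citep[Section~8.1]{Alm95}. To our knowledge, its word problem for
$\kappa$-terms, its reducibility, and the decidability of its separation
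problem have all remained open. The difficulty lies in the regular
elements. Over \pv{DO}, two elements of the same subgroup are equal as
soon as they agree over \pv G. Over \pv{DS}, a subgroup also records the
sequence of overlapping factors of smaller content, and these factors
range over an uncountable set.

\medskip\noindent\textbf{Contributions.}
We settle these three questions by proving that \emph{\pv{DS} is
$\kappa$-tame}. Recall that \pv{DS} is the Mal'cev product
$\pv{LG}\malcev\pv{Sl}$, where \pv{Sl} is the pseudovariety of
semilattices \citep{Put73,Alm95}. Our main result, Theorem~\ref{t:main},
applies to $\pv{LG}\malcev\pv V$ for every pseudovariety \pv V whose
finitely generated free objects are finite and computable.

We cut a pseudoword into blocks at the ends of its minimal factors of full
content, and show that equality over \pv{DS} amounts to equality over
\pv{LG} of the sequences of blocks (Theorem~\ref{t:structure}). The
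closest precedent is the use of characteristic sequences for completely
regular semigroups by \citet{KP86} and \citet{AT01}. Induction on the
content also underlies the treatment of \pv{DO} by \citet{ACZ17}.

The main task is then to pass between pseudowords and sequences of blocks
without leaving the set of $\kappa$-terms. Over the pseudovariety of all
finite semigroups, a factor of a $\kappa$-term need not be a
$\kappa$-term. \citet{ACZ16} overcame this obstacle by following the
\emph{history} of a cut through the nested powers of a term and then
redistributing the exponents. This gave them the Pin-Reutenauer procedure
for all finite semigroups. We use their work twice. An effective version
of their method, which follows all our cuts at once, turns a
$\kappa$-term into a $\kappa$-term over finitely many blocks
(Lemma~\ref{l:history}). Their theorem lets us lift a solution found over
classes of blocks while preserving its constraints (Lemma~\ref{l:lift}).
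The other substantial result that we import is the tameness of \pv{LG}.

\medskip\noindent\textbf{Organization.}
Section~\ref{sec:codes} defines block codes and characterizes equality
over $\pv{LG}\malcev\pv V$. Section~\ref{sec:tame} proves tameness.
Section~\ref{sec:appl} derives decidability results and shows that
reducibility of \pv{DS} does not extend to arbitrary systems of equations.

\section{Block codes}
\label{sec:codes}

Background on finite and profinite semigroups can be found in
\citet{Alm95} and \citet{RS09}.

\paragraph{Preliminaries.}
Alphabets are finite. We write $\Fr A$ for the free profinite monoid on
$A$ and call its elements \emph{pseudowords}. A homomorphism from $A^*$ to
a profinite monoid and its continuous extension to $\Fr A$ share the same
name. If $L\subseteq A^*$ is recognized by a homomorphism $\varphi$ into a
finite monoid, then its closure in $\Fr A$ is the clopen set
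$\cl(L)=\varphi^{-1}(\varphi(L))$. A \emph{$\kappa$-word} is the value in
$\Fr A$ of a possibly empty $\kappa$-term. We use the same symbol for a
term and its value.

By a \emph{morphism} we mean a homomorphism from a finitely generated free
monoid onto a finite monoid. A morphism $\theta$ \emph{refines} a morphism
$\varphi$ if $\varphi$ factors through $\theta$. Given a pseudovariety of
semigroups \pv W, a \emph{\pv W-morphism} is a morphism
$\theta:A^*\to T$ with $\theta(A^+)\in\pv W$. Any two \pv W-morphisms on
$A^*$ are refined by a third. We write $u\eqW v$ if $\theta(u)=\theta(v)$
for all \pv W-morphisms $\theta$. Equivalently, either $u=v=1$, or both
are nonempty and \pv W satisfies $u=v$. This is a closed congruence on
$\Fr A$.

A \emph{labeling} of a finite directed graph $\Gamma$ is a map $\delta$
from its vertices and edges to $\Fr A$. It is \emph{\pv W-consistent} if
$\delta(x)\delta(y)\eqW\delta(z)$ for each edge $y:x\to z$. We call \pv W
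\emph{$\kappa$-reducible} if, for every \pv W-consistent labeling $\delta$
and every morphism $\varphi$, there is a \pv W-consistent labeling
$\delta'$ by $\kappa$-words with $\varphi\delta'=\varphi\delta$.
Conventions on empty labels vary in the literature. We allow them
everywhere in what we prove, and exclude them from the result we quote.

\paragraph{Local groups and Mal'cev products.}
A finite semigroup $S$ lies in \pv{LG} if $eSe$ is a group for each
idempotent $e$, that is, if it satisfies
$(x^\omega yx^\omega)^\omega=x^\omega$.

\begin{Thm}[\citealp{CNT17,CNT21}]
  \label{t:LG}
  The pseudovariety \pv{LG} is $\kappa$-tame. In particular:
  \begin{enumerate}[$(a)$]
  \item one can decide whether $u\eqLG v$ for given $\kappa$-terms $u,v$;
  \item if a finite graph has an \pv{LG}-consistent labeling in which each
    label lies in the closure of a prescribed rational language of
    nonempty words, then it has such a labeling by $\kappa$-words.
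  \end{enumerate}
\end{Thm}

A pseudovariety \pv V is \emph{locally finite} if its free pro-\pv V
semigroup $\overline\Omega_A\pv V$ is finite for each alphabet $A$. It is
\emph{effectively} locally finite if this semigroup, with its generators,
can also be computed from $A$. From now on, \pv V is locally finite and
\[
  \pv W=\pv{LG}\malcev\pv V .
\]
Thus \pv W consists of the finite semigroups that have a relational
morphism to a member of \pv V under which the preimage of each idempotent
lies in \pv{LG}.

Fix an alphabet $A$. Let $F$ be $\overline\Omega_A\pv V$ with a new
identity adjoined, and let $\alpha:A^*\to F$ be the natural morphism. It
is a \pv W-morphism, and $\alpha^{-1}(1)=\{1\}$. When $\pv W=\pv{DS}$ and
$\pv V=\pv{Sl}$, the map $\alpha$ is the content function. For an
idempotent $e\ne1$ of $F$, let $K_e=\{w\in A^+:\alpha(w)=e\}$. The next
lemma is standard.

\begin{Lemma}
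  \label{l:malcev}
  Let $\theta:A^*\to T$ be a morphism.
  \begin{enumerate}[$(a)$]
  \item It is a \pv W-morphism if and only if $\theta(K_e)\in\pv{LG}$ for
    every idempotent $e\ne1$ of $F$.
  \item Suppose that $\theta$ is a \pv W-morphism and that
    $\alpha=\beta\theta$. If $f,m\in T$, $f$ is idempotent, and
    $1\ne\beta(f)\le_\J\beta(m)$, then $f\le_\J m$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  $(a)$ The condition is sufficient, as witnessed by the relational
  morphism $\{(\theta(w),\alpha(w)):w\in A^+\}$. Conversely, take a
  relational morphism from $\theta(A^+)$ to some $R\in\pv V$ as in the
  definition of \pv W. Choosing an element related to $\theta(a)$ for each
  letter $a$ defines a homomorphism $\chi:\alpha(A^+)\to R$. The semigroup
  $\theta(K_e)$ is contained in the preimage of the idempotent $\chi(e)$.

  $(b)$ Put $e=\beta(f)$ and choose $x,y\in T$ with $\beta(xmy)=e$. Both
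  $f$ and $xmy$ lie in $\theta(K_e)$, so $(fxmyf)^\omega=f$.
\end{proof}

\subsection{Marked factorizations}
\label{sec:marks}

The constructions below depend on two parameters. The first is a nonempty
set $U\subseteq F$ that is closed under taking factors, with $U\ne\{1\}$.
The second is a \J-class $J$ that is minimal in $U$; note that
$J\ne\{1\}$. Call an element of $F$ \emph{light} if it lies in
$U\setminus J$, and \emph{heavy} otherwise. A pseudoword is light or heavy
according to its image under $\alpha$. The heavy elements form an ideal,
and those in $U$ are exactly the elements of $J$. For \pv{DS} and $U=F$,
heavy means of full content.

Let $Z$ be the set of heavy words whose proper factors are all light. If
$I$ is the language of heavy words, then $Z=I\setminus(AI\cup IA)$, so $Z$
is rational. Let $Q$ be the state set of the minimal complete automaton of
$A^*Z$, and let $q_0$ be its initial state. When a word is read from a
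state $q$, a position is \emph{marked} if the automaton is in a final
state just after reading it. The word is \emph{silent from $q$} if no
position is marked. Reading a word from $q_0$ gives a factorization
\begin{equation}
  \label{eq:blocks}
  w=w_1a_1\cdot w_2a_2\cdots w_ka_k\cdot r,
\end{equation}
in which the letters $a_i$ occupy the marked positions. The factors
$w_ia_i$ are the \emph{blocks} of $w$. Put $C=|F|+1$.

\begin{Lemma}
  \label{l:marks}
  Let $q\in Q$.
  \begin{enumerate}[$(a)$]
  \item If $w$ is a heavy word, then $w$ is not silent from $q$, and
    $q\cdot w$ does not depend on $q$.
  \item If $e\ne1$ is a light idempotent and $f,g\in K_e$, then $g$ is
    silent from $q\cdot f$, and $q\cdot fgf=q\cdot ff$.
  \item In \eqref{eq:blocks}, the words $w_i$ and $r$ are light, and every
    product of $C$ consecutive blocks is heavy.
  \end{enumerate}
\end{Lemma}

\begin{proof}
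  Write $q=q_0\cdot p$ with $p\in A^*$.

  $(a)$ The word $w$ has a factor in $Z$, and the last position of that
  factor is marked. For any word $v$, a suffix of $pwv$ lying in $Z$ cannot
  be longer than the heavy word $wv$. Hence $pwv\in A^*Z$ if and only if
  $wv\in A^*Z$, which gives $q\cdot w=q_0\cdot w$.

  $(b)$ Suppose that $g'$ is a nonempty prefix of $g$ and that $pfg'$ has a
  suffix $z\in Z$. As $fg'$ is light, we have $z=p'fg'$ for some $p'$. Then
  $p'fg$ is heavy, and so is $p'f$, which has the same image under
  $\alpha$. But $p'f$ is a proper factor of $z$, a contradiction.

  For the second assertion, let $g_1,g_2\in\{1,g\}$ and suppose that
  $pfg_1fv$ has a suffix $z\in Z$. We show that $pfg_2fv$ also has a suffix
  in $Z$. This is clear if $z$ is a suffix of $fv$. Otherwise $fv$ is light,
  hence so is $fg_1fv$, and $z=p'fg_1fv$ with $p'$ a nonempty suffix of
  $p$. Moreover $v\ne1$, since otherwise the proper factor $p'f$ of $z$
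  would be heavy. Now $z$ and $z'=p'fg_2fv$ have the same image under
  $\alpha$, and this remains true after deleting the first letter of both,
  or the last letter of both. Thus $z'\in Z$.

  $(c)$ The first assertion follows from $(a)$. Suppose that a product $v$
  of $C$ consecutive blocks is light, and let $v_j$ be the product of its
  first $j$ blocks. An occurrence in $w$ of a word $z_j\in Z$ ends where
  $v_j$ ends. Since $v_j$ is light, $z_j=p_jv_j$ for some $p_j$. Choose
  $1\le j<l\le C$ with $\alpha(v_j)=\alpha(v_l)$. Then $p_lv_j$ is a heavy
  proper prefix of $z_l$, a contradiction.
\end{proof}

To each morphism $\theta:A^*\to T$ we attach a sequential transducer with
state set $Q\times T$, initial state $s_0=(q_0,1)$ and output alphabet
$T\times A$. On reading a letter $a$ in state $(q,t)$,
\begin{itemize}
\item[--] if $q\cdot a$ is not final, it moves to $(q\cdot a,t\theta(a))$
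  and outputs nothing;
\item[--] if $q\cdot a$ is final, it moves to $(q\cdot a,1)$ and outputs
  the letter $(t,a)$.
\end{itemize}
Let $s\cdot w$ and $\out_\theta(s,w)$ be the state reached and the word
produced on reading $w$ from $s$. Preimages of rational languages under
sequential functions are rational, so both maps extend continuously to
$w\in\Fr A$. They satisfy
\[
  \out_\theta(s,uv)=\out_\theta(s,u)\,\out_\theta(s\cdot u,v).
\]
The \emph{block code} of $w$ is $\code_\theta(w)=\out_\theta(s_0,w)$. For
the word \eqref{eq:blocks}, it is
$(\theta(w_1),a_1)\cdots(\theta(w_k),a_k)$.

A pseudoword $w$ is \emph{silent from $q$} if it is a limit of words that
are silent from $q$. This holds if and only if $\out_\theta((q,t),w)$ is
empty. In that case $w$ is light and
$(q,t)\cdot w=(q\cdot w,t\theta(w))$. If $w$ is not silent from $q$, then
\begin{equation}
  \label{eq:firstlast}
  \parbox{.82\textwidth}{$w=p\,a\,m\,r$, where $a\in A$, $p$ is silent from
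    $q$, the states $q\cdot pa$ and $q\cdot pam$ are final, and $r$ is
    silent from $q\cdot pam$.}
\end{equation}
For words, cut at the first and last marked positions. For pseudowords,
take a convergent subsequence of such factorizations.

Call a pseudoword $b$ \emph{complete} if $b=1$ or $q_0\cdot b$ is final.
By \eqref{eq:firstlast}, every pseudoword can be written $w=br$ with $b$
complete and $r$ silent from $q_0\cdot b$. For every $\theta$, we then have
\begin{equation}
  \label{eq:tail}
  \code_\theta(w)=\code_\theta(b),\qquad s_0\cdot w=(q_0\cdot w,\theta(r)).
\end{equation}

Let $X$ be an alphabet and $h:\Fr X\to\Fr A$ a continuous monoid
homomorphism, which may erase letters. For $c\ge1$, let $D_c(h)$ be the set
of words over $X$ all of whose factors of length $c$ have a heavy image
under $h$. This language is rational and closed under taking factors. A
pseudoword is \emph{$h$-dense} if it lies in $\cl(D_c(h))$ for some $c$.
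We have $D_c(h)\subseteq D_{c+1}(h)$ and
$D_c(h)D_{c'}(h)\subseteq D_{c+c'}(h)$. Hence the $h$-dense pseudowords
form a submonoid, and it contains $X^*$.

\begin{Lemma}
  \label{l:decode}
  Suppose that $\theta$ refines $\varphi$ and that $\varphi$ refines
  $\alpha$. Let
  \[
    X_\theta=\{(\theta(w),a): w\text{ a light word},\ a\in A\},
  \]
  and let $h:\widehat{X_\theta^*}\to\Fr A$ be a continuous homomorphism
  such that $\varphi h(\theta(w),a)=\varphi(wa)$ for all light words $w$
  and all $a\in A$. Let $u,v\in\Fr A$ and $o=\out_\theta(s_0\cdot u,v)$.
  Then $o$ is a pseudoword over $X_\theta$ and lies in $\cl(D_C(h))$. If $u$
  and $uv$ are complete, then $\varphi h(o)=\varphi(v)$.
\end{Lemma}

\begin{proof}
  All the conditions involved are clopen, so we may assume that $u$ and $v$
  are words. Then $o$ is a factor of $\code_\theta(uv)$, and the first
  assertion is Lemma~\ref{l:marks}$(c)$. If $u$ and $uv$ are complete, then
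  $v$ is the product of the blocks of $uv$ that are listed by $o$.
\end{proof}

\subsection{Equality over \pv W}

We first show that block codes, read modulo \pv{LG}, are invariants of
equality over \pv W.

\begin{Prop}
  \label{p:encode}
  Let $\theta:A^*\to T$ be a \pv W-morphism and let $s\in Q\times T$. If
  $u\eqW v$, then $s\cdot u=s\cdot v$ and
  $\out_\theta(s,u)\eqLG\out_\theta(s,v)$.
\end{Prop}

\begin{proof}
  Let $\psi:(T\times A)^*\to N$ be an \pv{LG}-morphism. Let $A^*$ act on
  $(Q\times T)\times N$ by
  \[
    (s,n)\cdot w=\bigl(s\cdot w,\ n\,\psi(\out_\theta(s,w))\bigr),
  \]
  and let $\eta$ be the morphism onto the transition monoid. It is enough
  to prove that $\eta$ is a \pv W-morphism, for which we use
  Lemma~\ref{l:malcev}$(a)$.

  Let $e\ne1$ be an idempotent of $F$, and let $f,g\in K_e$ with $\eta(f)$
  idempotent. Choose $k\ge1$ such that all $k$th powers in $T$ and $N$ are
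  idempotent, and put
  \[
    w=(f^k\cdot gf^2\cdot f^k)^k .
  \]
  Since $\eta(w)=\eta(fgf)^k$, it suffices to prove $\eta(w)=\eta(f)$. As
  $\eta(w)=\eta(f)\eta(w)$, this amounts to showing that each state $(s,n)$
  fixed by $f$ is fixed by $w$.

  Suppose that $e$ is heavy. By Lemma~\ref{l:marks}$(a)$, the state
  $s'\cdot f^2$ does not depend on $s'\in Q\times T$: the first copy of $f$
  determines the component in $Q$, and the second resets the component in
  $T$. Thus both $f$ and $gf^2$ fix $s$. Their outputs from $s$ are nonempty,
  with images $m$ and $m'$ under $\psi$, and $nm=n$. The output of $w$ from
  $s$ has image $(m^km'm^k)^k=m^k$. Hence $w$ fixes $(s,n)$.

  Suppose that $e$ is light, and write $s=(q,t)$. Since $q=q\cdot f$,
  Lemma~\ref{l:marks}$(b)$ shows that $f$ and $w$ are silent from $q$, and
  that $q\cdot w=q\cdot ff=q$. In particular $t\theta(f)=t$. Since
  $\theta(K_e)\in\pv{LG}$, we have $\theta(w)=\theta(f)^k$. Therefore
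  $t\theta(w)=t$, and again $w$ fixes $(s,n)$.
\end{proof}

For the converse, we need a statement about arbitrary dense pseudowords.
Later we shall substitute new values for the blocks, and the substitution
need not preserve marked positions.

\begin{Prop}
  \label{p:decode}
  Let $h:\Fr X\to\Fr A$ be a continuous homomorphism, and let $u,v\in\Fr X$
  be $h$-dense, with $\alpha h(u),\alpha h(v)\in U$. If $u\eqLG v$, then
  $h(u)\eqW h(v)$.
\end{Prop}

\begin{proof}
  Let $\theta:A^*\to T$ be a \pv W-morphism with $\alpha=\beta\theta$, and
  put $\mu=\theta h$. We must show that $\mu(u)=\mu(v)$. For some $c$, both
  $u$ and $v$ lie in the closure of the rational language
  \[
    L=\{w\in D_c(h):\alpha h(w)\in U\}.
  \]
  This language is closed under taking factors, and $\beta\mu$ maps its
  words of length at least $c$ into $J$. Put $n=c|T|$, and call a word
  \emph{long} if its length is at least $n$.

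  We claim that $\mu$ maps the long words of $L$ into a single regular
  \J-class. Let $w\in L$ be long. Two of its prefixes of lengths
  $0,c,\ldots,c|T|$ have the same image, so $w=w_1w_2w_3$ with $|w_2|\ge c$
  and $\mu(w_1w_2)=\mu(w_1)$. For $f=\mu(w_2)^\omega$, we get
  $\mu(w)=\mu(w_1)f\mu(w_3)$. Thus $\beta(f)$ is heavy and lies in $U$, so
  it lies in $J$. By Lemma~\ref{l:malcev}$(b)$,
  \[
    \mu(w)\le_\J f\le_\J\mu(w')\qquad\text{for every long }w'\in L.
  \]
  The claim follows by symmetry, and by taking $w'=w$.

  Choose Rees coordinates in that \J-class, with structure group $G$, and
  let $g(w)$ be the group coordinate of $\mu(w)$ for long $w\in L$. (If $L$
  has no long words, let $G$ be trivial.) The $\mathcal R$-class and the
  $\mathcal L$-class of $\mu(w)$ are those of the images of the prefix and
  of the suffix of length $n$ of $w$, respectively. When right
  multiplication by a fixed element of $T$ keeps an element in the
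  \J-class, it multiplies its group coordinate on the right by a factor
  that depends only on its $\mathcal L$-class. Hence, if $x\in X$,
  $wx\in L$, $w$ is long and $z$ is its suffix of length $n$, then
  \begin{equation}
    \label{eq:cocycle}
    g(wx)=g(w)\,\gamma(zx),\qquad\text{where }\gamma(zx)=g(z)^{-1}g(zx).
  \end{equation}
  Set $\gamma(y)=1$ for the words $y$ of length $n+1$ outside $L$. For any
  long word $w\in X^*$, let $\gamma(w)$ be the product, from left to right,
  of the values of $\gamma$ on the successive factors of length $n+1$ of
  $w$.

  Write $w\sim w'$ if $w=w'$, or if both words are long and have the same
  prefix of length $n$, the same suffix of length $n$, and the same value
  under $\gamma$. This is a congruence of finite index on $X^*$. By
  \eqref{eq:cocycle}, equivalent words of $L$ have the same image under
  $\mu$.

  The semigroup $X^+/{\sim}$ lies in \pv{LG}. Indeed, an idempotent class
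  consists of long words, say with prefix $p$ and suffix $z$ of length $n$.
  On the words with this prefix and suffix, the map
  $w\mapsto\gamma(w)\gamma(zp)$ is multiplicative and determines the
  $\sim$-class. So the local monoid at that idempotent embeds in $G$.

  Finally, choose words $u_0,v_0\in L$ with the same images as $u,v$,
  respectively, both under $\mu$ and in $X^*/{\sim}$. From $u\eqLG v$ we get
  $u_0\sim v_0$, whence $\mu(u)=\mu(u_0)=\mu(v_0)=\mu(v)$.
\end{proof}

\begin{Thm}
  \label{t:structure}
  Let $u,v\in\Fr A$ with $\alpha(u),\alpha(v)\in U$. Then $u\eqW v$ if and
  only if $s_0\cdot u=s_0\cdot v$ and $\code_\theta(u)\eqLG\code_\theta(v)$
  for every \pv W-morphism $\theta$.
\end{Thm}

\begin{proof}
  Necessity is Proposition~\ref{p:encode}. For sufficiency, let $\theta$ be
  a \pv W-morphism refining $\alpha$. For $(t,a)\in X_\theta$, put
  $h(t,a)=wa$, where $w$ is any word with $\theta(w)=t$. Write $u=br$ and
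  $v=b'r'$ as in \eqref{eq:tail}, so that $\theta(r)=\theta(r')$. By
  Lemma~\ref{l:decode}, the two codes are $h$-dense, and $\theta h$ maps them
  to $\theta(b)$ and $\theta(b')$. Proposition~\ref{p:decode} gives
  $\theta(b)=\theta(b')$. Hence $\theta(u)=\theta(v)$.
\end{proof}

\section{Tameness of $\pv{LG}\malcev\pv V$}
\label{sec:tame}

This section is devoted to the following theorem.

\begin{Thm}
  \label{t:main}
  If \pv V is locally finite, then $\pv{LG}\malcev\pv V$ is
  $\kappa$-reducible. If \pv V is effectively locally finite, then
  $\pv{LG}\malcev\pv V$ is $\kappa$-tame. In particular, \pv{DS} is
  $\kappa$-tame.
\end{Thm}

In the effective case, membership in \pv W is decidable by
Lemma~\ref{l:malcev}$(a)$. After two lemmas, we solve the word problem in
Theorem~\ref{t:word} and prove reducibility in Theorem~\ref{t:red}.

\subsection{Two key lemmas}

Keep $U$ and $J$ as in Section~\ref{sec:marks}. The following notion adapts
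the factorization histories of \citet{ACZ16}. It describes how all the
marked positions cut a term.

\begin{definition*}
  Let $w$ be a $\kappa$-term that is not silent from $q\in Q$. A
  \emph{block history} of $w$ from $q$ is a tuple $(p,a,\tau,r)$. Here $p$
  and $r$ are $\kappa$-terms over $A$, $a$ is a letter, and $\tau$ is a
  $\kappa$-term over a finite alphabet of pairs $(y,b)$, with $y$ a light
  $\kappa$-term and $b\in A$. We require that:
  \begin{enumerate}[$(i)$]
  \item $p$ is silent from $q$, and $r$ is silent from some state $q'$ with
    $q'\cdot r=q\cdot w$;
  \item $w=pa\,[\tau]\,r$ in $\Fr A$, where $[\tau]$ is obtained from $\tau$
    by substituting $yb$ for each $(y,b)$;
  \item for every morphism $\theta:A^*\to T$ and every $t\in T$,
    \[
      \out_\theta((q,t),w)=(t\theta(p),a)\,\theta_*(\tau),\qquad
      (q,t)\cdot w=(q\cdot w,\theta(r)),
    \]
    where $\theta_*$ substitutes the letter $(\theta(y),b)$ for each
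    $(y,b)$.
  \end{enumerate}
\end{definition*}

The point of $(iii)$ is that a single finite expression gives the codes for
all $\theta$.

\begin{Lemma}
  \label{l:history}
  Given $\alpha$, $U$, $J$, a $\kappa$-term $w$ and a state $q$, one can
  decide whether $w$ is silent from $q$ and, if it is not, compute a block
  history of $w$ from $q$.
\end{Lemma}

\begin{proof}
  The automaton of $A^*Z$ is computable, and so is the action on $Q$ of any
  $\kappa$-term. We use induction on the term, for all states at once. The
  empty term is silent. A letter $a$ is silent from $q$ unless $q\cdot a$ is
  final, in which case $(1,a,1,1)$ is a block history.

  For a product $w_1w_2$, treat $w_1$ from $q$ and $w_2$ from $q\cdot w_1$.
  If both are silent, so is the product. Otherwise, let
  $(p_i,a_i,\tau_i,r_i)$ be the history of $w_i$ when $w_i$ is not silent,
  and take
  \[
    \begin{cases}
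      (w_1p_2,\ a_2,\ \tau_2,\ r_2)&\text{if only $w_1$ is silent},\\
      (p_1,\ a_1,\ \tau_1,\ r_1w_2)&\text{if only $w_2$ is silent},\\
      (p_1,\ a_1,\ \tau_1\,(r_1p_2,a_2)\,\tau_2,\ r_2)
        &\text{if neither is silent}.
    \end{cases}
  \]
  In the last case, $(i)$ shows that $r_1p_2$ is silent from some state, so
  it is light. Conditions $(i)$--$(iii)$ follow from those for $w_1$ and
  $w_2$.

  Now let $w=v^{\omega-1}$. Compute $m\ge1$ such that $g=v^m$ acts
  idempotently on $Q$, and redistribute the exponent as follows:
  \[
    v^{\omega-1}=v^{2m-1}\,g^{\omega-1}\,g^{\omega-1}.
  \]
  The state $q_1=q\cdot v^{2m-1}$ is fixed by $g$. The product case handles
  the finite powers of $v$, so it remains to treat $g^{\omega-1}$ from $q_1$.
  If $g$ is silent from $q_1$, then so are its powers and their limits.
  Otherwise, let $(p,a,\tau,r)$ be a block history of $g$ from $q_1$, and
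  put $\sigma=\tau\,(rp,a)$. By the product case, $(p,a,\sigma^k\tau,r)$ is
  a block history of $g^{k+1}$ for every $k\ge0$. Take $k=n!-2$ and let $n$
  tend to infinity. By continuity,
  \[
    (p,\ a,\ \sigma^{\omega-1}\sigma^{\omega-1}\tau,\ r)
  \]
  is a block history of $g^{\omega-1}$ from $q_1$.
\end{proof}

For example, let $\pv V=\pv{Sl}$, $A=\{a,b\}$ and $U=F$, so that
$Z=\{ab,ba\}$. A block history of $(a^\omega b)^\omega$ from $q_0$ is
$(a^\omega,b,\tau,1)$, where
$\tau=\bigl((1,a)(a^{\omega-1},b)\bigr)^{\omega-1}$.

\medskip
The second lemma rests on the Pin-Reutenauer procedure. For a rational
language $L$ of nonempty words, let $\overline L$ be the set of
$\kappa$-words in $\cl(L)$. By \citet[Theorem~3.1 and Lemma~3.2]{ACZ16},
all such languages $K$ and $L$ satisfy
\begin{equation}
  \label{eq:PR}
  \overline{KL}=\overline K\,\overline L,\qquad
  \overline{L^+}=\langle\overline L\rangle_\kappa,
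\end{equation}
where $\langle\cdot\rangle_\kappa$ denotes closure under multiplication and
the $(\omega-1)$-power.

\begin{Lemma}
  \label{l:lift}
  Let $\pi:\Fr Y\to\Fr X$ be induced by a map $Y\to X$, and let
  $L\subseteq Y^+$ be rational. Then $\pi(\overline L)=\overline{\pi(L)}$.
\end{Lemma}

\begin{proof}
  We use induction on a rational expression for $L$. The equality holds for
  finite languages and is preserved by unions. Since $\pi$ commutes with
  multiplication and with the $(\omega-1)$-power, \eqref{eq:PR} and the
  induction hypothesis give
  \[
    \pi(\overline{KL})=\overline{\pi(K)}\;\overline{\pi(L)}
    =\overline{\pi(KL)},\qquad
    \pi(\overline{L^+})=\langle\overline{\pi(L)}\rangle_\kappa
    =\overline{\pi(L^+)}.\qedhere
  \]
\end{proof}

\subsection{The word problem}

\begin{Thm}
  \label{t:word}
  If \pv V is effectively locally finite, then one can decide whether
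  $u\eqW v$ for given $\kappa$-terms $u$ and $v$.
\end{Thm}

\begin{proof}
  Compute $\alpha(u)$ and $\alpha(v)$. If they differ, the answer is no. If
  both equal $1$, the answer is yes. Otherwise, let $J$ be the \J-class of
  their common value and $U$ the set of its factors in $F$. The light
  elements are then those lying strictly \J-above $J$.

  The terms $u$ and $v$ are heavy, so Lemma~\ref{l:history} computes block
  histories for them from $q_0$. From a history $(p,a,\tau,r)$ of $u$, form
  $\tau_u=(p,a)\tau$ and $r_u=r$. Define $\tau_v$ and $r_v$ likewise. Then
  $u=[\tau_u]r_u$ and $\code_\theta(u)=\theta_*(\tau_u)$ for every $\theta$,
  and the same holds for $v$.

  Let $P$ be the finite set consisting of $r_u$, $r_v$ and the first
  components of the letters of $\tau_u$ and $\tau_v$. Its members are light.
  Determine the restriction of $\eqW$ to $P$ by recursive calls. Each call
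  moves strictly upwards in the \J-order of $F$, so the recursion ends. Let
  $\pi$ be the renaming that identifies two letters $(y,b)$ and $(y',b')$
  exactly when $y\eqW y'$ and $b=b'$. We claim that
  \begin{equation}
    \label{eq:criterion}
    u\eqW v\iff r_u\eqW r_v\ \text{ and }\ \pi(\tau_u)\eqLG\pi(\tau_v).
  \end{equation}
  The right side is decidable by Theorem~\ref{t:LG}$(a)$, so the claim
  completes the proof.

  Choose a \pv W-morphism $\theta$ that refines $\alpha$ and separates any
  two members of $P$ that differ over \pv W. It need not be computed. The
  maps $\pi$ and $\theta_*$ identify the same letters. Hence the right side
  of \eqref{eq:criterion} is equivalent to
  \[
    \theta(r_u)=\theta(r_v)\quad\text{and}\quad
    \code_\theta(u)\eqLG\code_\theta(v).
  \]
  By Proposition~\ref{p:encode}, this follows from $u\eqW v$.

  Conversely, assume the right side of \eqref{eq:criterion}. For
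  $(t,b)\in X_\theta$, put $h(t,b)=yb$, where $y$ is a pseudoword with
  $\theta(y)=t$, chosen in $P$ whenever possible. By the choice of $\theta$,
  \[
    h(\code_\theta(u))\eqW[\tau_u],\qquad h(\code_\theta(v))\eqW[\tau_v].
  \]
  The pseudowords $[\tau_u]$ and $[\tau_v]$ are prefixes of $u$ and $v$, so
  $\alpha$ maps them into $U$. Both codes are $h$-dense by
  Lemma~\ref{l:decode}. Proposition~\ref{p:decode} yields
  $[\tau_u]\eqW[\tau_v]$, and therefore $u\eqW v$.
\end{proof}

\subsection{Reducibility}

\begin{Thm}
  \label{t:red}
  If \pv V is locally finite, then \pv W is $\kappa$-reducible.
\end{Thm}

\begin{proof}
  We prove the following statement for each nonempty set $U\subseteq F$
  that is closed under taking factors, by induction on $|U|$.
  \begin{equation}
    \tag{$\mathcal R_U$}
    \parbox{.82\textwidth}{For every \pv W-consistent labeling $\delta$ of
      a finite graph $\Gamma$ with $\alpha\delta(\Gamma)\subseteq U$, and
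      every morphism $\varphi$, there is a \pv W-consistent labeling
      $\delta'$ by $\kappa$-words such that $\varphi\delta'=\varphi\delta$.}
  \end{equation}
  The theorem is the case $U=F$. If $U=\{1\}$, all labels are empty and
  there is nothing to prove. Otherwise, choose a minimal \J-class $J$ of $U$
  and use the notation of Section~\ref{sec:marks}. The induction hypothesis
  for $U\setminus J$ applies to labelings by light pseudowords. We may
  assume that $\varphi$ refines $\alpha$.

  After two preparatory steps, we solve one system for the interiors of the
  blocks and another for the sequences of blocks. We then substitute the
  first solution into the second.

  \paragraph{Step 1: subdividing the edges.}
  For a vertex $x$, put $q_x=q_0\cdot\delta(x)$. By
  Proposition~\ref{p:encode}, $q_x\cdot\delta(y)=q_z$ for each edge
  $y:x\to z$. If $\delta(y)$ is not silent from $q_x$, factor it as $pamr$
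  according to \eqref{eq:firstlast}. Replace $y$ by a path of four edges
  labeled $p,a,m,r$, and label the new vertices $\delta(x)p$, $\delta(x)pa$
  and $\delta(x)pam$. The new labeling is \pv W-consistent. Its new labels
  are factors of $\delta(x)\delta(y)$, so $\alpha$ maps them into $U$. A
  solution for the new graph gives one for the old graph, by multiplying
  the labels along each path.

  We may therefore assume that each edge $y:x\to z$ is of one of three
  kinds:
  \begin{itemize}
  \item[--] a \emph{silent edge}, for which $\delta(y)$ is silent from $q_x$;
  \item[--] a \emph{letter edge}, for which $\delta(y)\in A$ and $q_z$ is
    final;
  \item[--] a \emph{block edge}, which is of neither previous kind, and for
    which $q_x$ and $q_z$ are final.
  \end{itemize}
  For each vertex, write $\delta(x)=b_xr_x$ as in \eqref{eq:tail}, taking
  $r_x=1$ when $q_x$ is final. Proposition~\ref{p:encode} and
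  \eqref{eq:tail}, applied to all \pv W-morphisms, give
  \begin{equation}
    \label{eq:silent}
    r_x\,\delta(y)\eqW r_z\qquad\text{for each silent edge }y:x\to z.
  \end{equation}

  \paragraph{Step 2: choosing a finite alphabet of blocks.}
  For $w\in\Fr A$, let $\Phi(w)=\{\varphi(w'):w'\eqW w\}$. We claim that
  there are a \pv W-morphism $\theta:A^*\to T$ refining $\alpha$, and
  pseudowords $w_t$ for $t\in T$, such that
  \begin{equation}
    \label{eq:theta}
    \varphi(\theta^{-1}(t))\subseteq\Phi(w_t)\ \text{ for all }t\in T,
    \qquad w_{\theta(r_x)}\eqW r_x\ \text{ for all vertices }x.
  \end{equation}

  By compactness, $\Phi(w)$ is the intersection of the finite sets
  $\varphi(\chi^{-1}(\chi(w)))$, as $\chi$ ranges over the \pv W-morphisms.
  This family is directed, so the intersection is attained at some $\chi_w$.
  Finitely many of the open sets $O_w=\chi_w^{-1}(\chi_w(w))$ cover $\Fr A$.
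  Add the sets $O_{r_x}$ to this cover. Choose a \pv W-morphism $\theta$ that
  refines $\alpha$ and all the $\chi_w$ of the cover, and that separates any
  two of the $r_x$ that differ over \pv W. If $t=\theta(r_x)$ for some $x$,
  let $w_t$ be one such $r_x$. Otherwise, let $w_t$ be any $w$ with
  $\theta^{-1}(t)\subseteq O_w$. This proves the claim.

  Let $\rho$ be the morphism $w\mapsto(\theta(w),\varphi(w))$. Let $T_0$ and
  $E$ be the images of the set of light words under $\theta$ and $\rho$,
  respectively. By \eqref{eq:theta}, for each $d=(t,m)\in E$ we can choose a
  pseudoword $w_d$ with
  \[
    w_d\eqW w_t,\qquad\varphi(w_d)=m .
  \]
  Since $\varphi$ refines $\alpha$, each $w_d$ is light. Hence so is $w_t$
  for each $t\in T_0$.

  \paragraph{Step 3: solving inside the blocks.}
  Form a graph whose vertex set is the disjoint union of the vertex set of
  $\Gamma$, $T_0$ and $E$. Label these vertices $r_x$, $w_t$ and $w_d$,
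  respectively. Its edges are:
  \begin{itemize}
  \item[--] the silent edges of $\Gamma$, with their labels;
  \item[--] an edge $x\to\theta(r_x)$ with empty label, for each vertex $x$
    of $\Gamma$;
  \item[--] an edge $(t,m)\to t$ with empty label, for each $(t,m)\in E$.
  \end{itemize}
  All labels are light, and the labeling is \pv W-consistent by
  \eqref{eq:silent} and Step~2. The induction hypothesis gives a
  \pv W-consistent labeling $\varepsilon$ by $\kappa$-words with the same
  values under $\varphi$. Since $\alpha^{-1}(1)=\{1\}$, empty labels remain
  empty. Thus
  \begin{equation}
    \label{eq:eps}
    \varepsilon(x)\eqW\varepsilon(\theta(r_x)),\qquad
    \varepsilon(t,m)\eqW\varepsilon(t),\qquad
    \varphi\varepsilon(t,m)=m .
  \end{equation}

  Note that $X_\theta=T_0\times A$ and $X_\rho=E\times A$. Take a new letter
  $\#$, and put $X=X_\theta\cup\{\#\}$ and $Y=X_\rho\cup\{\#\}$. Define
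  continuous homomorphisms $\pi:\Fr Y\to\Fr X$, $h:\Fr X\to\Fr A$ and
  $\tilde h:\Fr Y\to\Fr A$ by
  \begin{align*}
    \pi((t,m),a)&=(t,a), & h(t,a)&=\varepsilon(t)\,a, &
    \tilde h(d,a)&=\varepsilon(d)\,a,\\
    \pi(\#)&=\#, & h(\#)&=1, & \tilde h(\#)&=1.
  \end{align*}
  The map $\tilde h$ sends $\kappa$-words to $\kappa$-words. By
  \eqref{eq:eps},
  \begin{equation}
    \label{eq:commute}
    \tilde h(w)\eqW h\pi(w)\qquad\text{for all }w\in\Fr Y .
  \end{equation}
  In particular, $\pi(D_C(\tilde h))\subseteq D_C(h)$. Also by
  \eqref{eq:eps}, $\varphi\tilde h(\rho(w),a)=\varphi(wa)$ for all light
  words $w$, so Lemma~\ref{l:decode} applies to $\rho$ and $\tilde h$.

  \paragraph{Step 4: solving over the blocks.}
  Form a graph $\Gamma'$ from $\Gamma$ by replacing each silent edge
  $y:x\to z$ with a new vertex $v_y$ and two edges $x\to v_y$ and
  $z\to v_y$. Label it by nonempty pseudowords over $X$ as follows:
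  \begin{itemize}
  \item[--] a vertex $x$ of $\Gamma$ receives $\#\code_\theta(\delta(x))$;
  \item[--] a letter or block edge $y:x\to z$ receives
    $\out_\theta(s_0\cdot\delta(x),\delta(y))$;
  \item[--] for a silent edge $y:x\to z$, the vertex $v_y$ receives
    $\#\code_\theta(\delta(x))\#$, and the two new edges receive $\#$.
  \end{itemize}
  By Proposition~\ref{p:encode}, this labeling is \pv{LG}-consistent. The
  label of a letter edge $y:x\to z$ is the single letter
  $(\theta(r_x),\delta(y))$.

  For each vertex $x$ and each block edge $y$ of $\Gamma$, consider the
  rational languages
  \begin{align*}
    L_x&=\#\,\{w\in X_\rho^*\cap D_C(\tilde h):
      \varphi\tilde h(w)=\varphi(b_x)\},\\
    L_y&=\{w\in X_\rho^+\cap D_C(\tilde h):
      \varphi\tilde h(w)=\varphi\delta(y)\}.
  \end{align*}
  By Lemma~\ref{l:decode} and \eqref{eq:tail}, the pseudoword
  $\#\code_\rho(\delta(x))$ lies in $\cl(L_x)$. For a block edge $y:x\to z$,
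  both $\delta(x)$ and $\delta(x)\delta(y)$ are complete, so the same lemma
  places $\out_\rho(s_0\cdot\delta(x),\delta(y))$ in $\cl(L_y)$. The map
  $\pi$ sends these pseudowords to the labels of $x$ and $y$ in $\Gamma'$.
  Those labels therefore lie in $\cl(\pi(L_x))$ and $\cl(\pi(L_y))$.

  Apply Theorem~\ref{t:LG}$(b)$ with the constraints $\pi(L_x)$ and
  $\pi(L_y)$, with the constraint $X^+$ at the vertices $v_y$, and with
  singleton constraints fixing the labels of the letter edges and of the new
  edges. We obtain an \pv{LG}-consistent labeling $\lambda$ of $\Gamma'$ by
  $\kappa$-words. The constraints ensure that its values at the vertices of
  $\Gamma$ and at all edges of $\Gamma'$ are $h$-dense. By
  Lemma~\ref{l:lift}, for each vertex $x$ and each block edge $y$ of $\Gamma$
  there are $\kappa$-words
  \[
    \tilde\lambda(x)\in\cl(L_x),\quad\tilde\lambda(y)\in\cl(L_y)
    \qquad\text{with}\qquad
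    \pi\tilde\lambda(x)=\lambda(x),\quad\pi\tilde\lambda(y)=\lambda(y).
  \]

  \paragraph{Step 5: combining the two solutions.}
  Label $\Gamma$ by the $\kappa$-words
  \[
    \delta'(x)=\tilde h\tilde\lambda(x)\cdot\varepsilon(x),\qquad
    \delta'(y)=
    \begin{cases}
      \varepsilon(y)&\text{if $y$ is a silent edge},\\
      \delta(y)&\text{if $y$ is a letter edge},\\
      \tilde h\tilde\lambda(y)&\text{if $y$ is a block edge}.
    \end{cases}
  \]
  The definitions of $L_x$, $L_y$ and $\varepsilon$ give
  $\varphi\delta'=\varphi\delta$, and hence $\alpha\delta'=\alpha\delta$. By
  \eqref{eq:commute},
  \begin{equation}
    \label{eq:vertex}
    \delta'(x)\eqW h\lambda(x)\cdot\varepsilon(x)
  \end{equation}
  for each vertex $x$. In particular, $\alpha h\lambda(x)\in U$. It remains
  to check consistency along each edge $y:x\to z$.

  Suppose that $y$ is silent. Then
  $\lambda(x)\#\eqLG\lambda(v_y)\eqLG\lambda(z)\#$. Proposition~\ref{p:decode}
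  applies to $\lambda(x)\#$ and $\lambda(z)\#$, and gives
  $h\lambda(x)\eqW h\lambda(z)$. As $\varepsilon$ is \pv W-consistent,
  \[
    \delta'(x)\delta'(y)\eqW h\lambda(x)\,\varepsilon(x)\varepsilon(y)
    \eqW h\lambda(z)\,\varepsilon(z)\eqW\delta'(z).
  \]

  Suppose now that $y$ is not silent. We claim that
  \begin{equation}
    \label{eq:edge}
    \delta'(x)\delta'(y)\eqW h(\lambda(x)\lambda(y)),\qquad
    \delta'(z)\eqW h(\lambda(z)).
  \end{equation}
  Since $q_z$ is final, $r_z$ and $\varepsilon(z)$ are empty, and the second
  relation is \eqref{eq:vertex}. If $y$ is a block edge, then
  $\varepsilon(x)$ is empty as well, and the first relation follows from
  \eqref{eq:commute}. If $y$ is a letter edge with $\delta(y)=a$, it follows
  from \eqref{eq:vertex} and
  \[
    \varepsilon(x)\,a\eqW\varepsilon(\theta(r_x))\,a=h\lambda(y).
  \]
  This proves \eqref{eq:edge}. The pseudowords $\lambda(x)\lambda(y)$ and
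  $\lambda(z)$ are $h$-dense and equal over \pv{LG}. By \eqref{eq:edge},
  $\alpha h$ maps both to $\alpha\delta(z)\in U$. Proposition~\ref{p:decode}
  and \eqref{eq:edge} now give $\delta'(x)\delta'(y)\eqW\delta'(z)$.

  Thus $\delta'$ is \pv W-consistent, which proves $(\mathcal R_U)$.
\end{proof}

\section{Graph systems versus arbitrary systems}
\label{sec:appl}

\subsection{Decidability results}

The passage from tameness to algorithms is due to \citet{AS00}. We include
the short argument.

\begin{Cor}
  \label{c:decide}
  Let $\pv W=\pv{LG}\malcev\pv V$ with \pv V effectively locally finite, for
  instance $\pv W=\pv{DS}$. The following problems are decidable:
  \begin{enumerate}[$(a)$]
  \item whether a finite graph has a \pv W-consistent labeling with
    prescribed values under a given morphism;
  \item whether a subset of a finite semigroup is \pv W-pointlike;
  \item whether, for rational languages $K,L\subseteq A^+$, some
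    \pv W-recognizable language contains $K$ and is disjoint from $L$.
  \end{enumerate}
\end{Cor}

\begin{proof}
  For $(a)$, run two searches in parallel. The first enumerates the
  labelings by $\kappa$-terms that have the prescribed values, and tests
  their consistency by Theorem~\ref{t:word}. By Theorem~\ref{t:red}, it
  succeeds exactly on the positive instances. The second looks for a
  \pv W-morphism $\theta$ such that no labeling with the prescribed values
  satisfies the edge equations under $\theta$. This is a finite test for
  each $\theta$. By compactness, the second search succeeds exactly on the
  negative instances.

  By \citet{Alm99}, a subset of a finite quotient of $A^+$ is
  \pv W-pointlike if and only if it is the image of a set of nonempty
  pseudowords that are equal over \pv W. Likewise, $K$ and $L$ are
  inseparable if and only if $u\eqW v$ for some $u\in\cl(K)$ and
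  $v\in\cl(L)$. An edge whose label is constrained to be empty expresses
  equality over \pv W of the labels of its ends. So $(b)$ and $(c)$ reduce to
  finitely many instances of $(a)$.
\end{proof}

The semidirect product $\pv U*\pv W$ is decidable whenever \pv U is a
decidable local monoidal pseudovariety and \pv W is tame
\citep{AW98,AS00}; see also \citet[Section~4]{Alm25}. Since \pv{DS} is local
\citep{JT95}, Theorem~\ref{t:main} has the following consequence.

\begin{Cor}
  The pseudovariety $\pv U*\pv{DS}$ is decidable for every decidable local
  monoidal pseudovariety \pv U. In particular, $\pv{DS}*\pv{DS}$ is
  decidable.\qed
\end{Cor}

\subsection{Arbitrary systems}

A pseudovariety is \emph{completely $\kappa$-reducible} if the reducibility
property holds for all finite systems of equations between $\kappa$-terms,
with rational constraints. The known obstruction for groups carries over to
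\pv{DS}, so Theorem~\ref{t:main} cannot be extended that far.

\begin{Prop}
  The pseudovariety \pv{DS} is not completely $\kappa$-reducible.
\end{Prop}

\begin{proof}
  \citet{CK99} found an equation with coefficients in a free group, say on
  $A=\{a_1,\ldots,a_n\}$, that is solvable in every finite quotient but not
  in the free group. By compactness, it is solvable in the free profinite
  group. Write it as an equation between nonempty $\kappa$-terms, using
  $(\omega-1)$-powers for inverses. Treat each $a_i$ as an unknown with the
  constraint $\{a_i\}$. Put $e=(a_1\cdots a_n)^\omega$, and replace each
  coefficient $a_i$ by $ea_ie$.

  By Lemma~\ref{l:malcev}$(b)$, the idempotent $e$ lies in the minimum ideal
  of $\overline\Omega_A\pv{DS}$. Hence the elements $ea_ie$ lie in the
  maximal subgroup containing $e$, which is a profinite group. The
  assignment $a_i\mapsto ea_ie$ extends to a continuous homomorphism from the
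  free profinite group to this subgroup. The new equation is therefore
  solvable modulo \pv{DS}.

  A solution in $\kappa$-words would also be a solution modulo
  $\pv G\subseteq\pv{DS}$, where $ea_ie=a_i$. Since free groups are
  residually finite, it would solve the original equation in the free group,
  which is impossible.
\end{proof}

\end{document}
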